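\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Determinant of the 1D massless Dirac operator]{The Fredholm determinant of the 1D massless Dirac operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iantchenko and Korotyaev proved that the inverse transmission coefficient of the massless Dirac operator on the line equals a modified Fredholm determinant. They also showed that its logarithm lies in the Hardy class, and found its asymptotics. We give a short proof of this theorem. The Fredholm series and the Born series agree term by term, because every Fredholm minor reduces to a determinant of zeros and ones. For compactly supported potentials we then recover: 1) the density of the resonances, 2) their forbidden domain, 3) the trace formula for the resolvent.
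\end{abstract}

\maketitle

\section{Introduction and main results}

Let $q\in L^1(\R)\cap L^2(\R)$ be complex-valued. The operator studied here acts in $L^2(\R;\C^2)$ by
$$
H=H_0+V,\qquad H_0=-iJ\frac{d}{dx},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=\begin{pmatrix}0&q\\ \ol q&0\end{pmatrix}.
$$
We write $R(\la)=(H-\la)^{-1}$, $R_0(\la)=(H_0-\la)^{-1}$, and $\|\cdot\|_p$ for the norm in $L^p(\R)$.

For $\la$ in the closed upper half-plane $\ol\C_+$, the equation $-iJf'+Vf=\la f$ has Jost solutions $\psi^+,\varphi^-$, determined by
$$
\lim_{x\to+\infty}e^{-i\la x}\psi^+(x,\la)=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\lim_{x\to-\infty}e^{i\la x}\varphi^-(x,\la)=\begin{pmatrix}0\\1\end{pmatrix}.
$$
Their Wronskian does not depend on $x$. It is the inverse transmission coefficient
$$
a(\la)=\det\big(\psi^+(x,\la),\varphi^-(x,\la)\big).
$$
Next, put $w=q/|q|^{1/2}$, with $w=0$ where $q=0$, and factor the potential as
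$$
V=V_1V_2,\qquad V_1=\begin{pmatrix}0&w\\ \ol w&0\end{pmatrix},\qquad V_2=|q|^{1/2}I_2 .
$$
The operator $Y_0(\la)=V_2R_0(\la)V_1$ is Hilbert--Schmidt, and its modified Fredholm determinant is
$$
D(\la)=\det\big[(I+Y_0(\la))e^{-Y_0(\la)}\big],\qquad \la\in\C_+.
$$
The results on resonances require a further assumption.

\medskip
\noindent{\bf Condition A.} {\it $q\in L^2(\R)$, and the smallest closed interval containing $\supp q$ is $[0,\ga]$, where $\ga>0$.}
\medskip

Under this condition $a$ is entire. Its zeros $\la_1,\la_2,\dots$, listed with multiplicity by increasing modulus, lie in $\C_-$ and are called resonances.

We briefly review earlier work. Jost and Pais \cite{JP} identified the Jost function of a Schr\"odinger operator with a Fredholm determinant by means of Fredholm's expansions. For the operator $H$, the identity $a=D$ is due to Iantchenko and Korotyaev \cite{IK}. They express the determinant of the scattering matrix through the boundary values of $D$, and then compare $\arg D$ with $\arg a$. Klaus \cite{Kl} treats $N\times N$ systems by comparing variational derivatives. Related identities for other Lax operators appear in \cite{HKV,KVW}. The inverse resonance problem for $H$ was solved by Korotyaev and Mokeev \cite{KM}, who also discuss the counting function and the forbidden domain.

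The shortest earlier route to $a=D$ that we know uses semi-separable kernels; see \cite[Ch.~XIII]{GGK} and Gesztesy and Makarov \cite[Theorem 3.3]{GM}. One splits $Y_0$ into a Volterra operator and an operator of finite rank, inverts the Volterra part, applies the product formula for modified determinants, and cancels the resulting exponential factors. Since $e^{\pm i\la x}|q|^{1/2}$ need not lie in $L^2$, one must also truncate $q$ and pass to a limit, as in \cite{GLM}. The proof below needs none of these steps. We write down the series for $D$ and find that it is the series for $a$.

The Hardy class $\cH^2_+$ consists of the analytic functions $g$ on $\C_+$ with $\sup_{\eta>0}\|g(\cdot+i\eta)\|_2<\infty$. Our main purpose is to prove the following form of \cite[Theorem 1.1]{IK}.

\begin{theorem}\label{T1}
Let $q\in L^1(\R)\cap L^2(\R)$. The functions $a$ and $D$ are analytic in $\C_+$, extend continuously and without zeros to $\ol\C_+$, and
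\begin{equation}\label{aD}
a=D.
\end{equation}
The branch of the logarithm that vanishes at infinity satisfies
\begin{equation}\label{hardy}
\log D=\log a\in\cH^2_+ .
\end{equation}
If also $q'\in L^1(\R)$, then
\begin{equation}\label{asy}
i\log a(\la)=-\frac{\|q\|_2^2}{2\la}+O(|\la|^{-2})\qquad\text{as } |\la|\to\infty,\ \la\in\ol\C_+ .
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) Formula \eqref{asy} contains the asymptotics of \cite[Theorem 1.1]{IK}, where the remainder is $o(1/\la)$ as $\Im\la\to\infty$.

2) The only fact about operator determinants used in the proof is Hilbert's series (Theorem \ref{TH}), which holds for every Hilbert--Schmidt kernel and was the original definition of the modified determinant. No scattering theory or spectral theory of $H$ is involved.

3) The ingredients are classical. The series for $a$ and the flux identity \eqref{flux} are standard; see \cite{ZMNP,IK,KT}. The determinant \eqref{zeroone} is familiar from total positivity \cite{Ka} and from interlacing particle systems \cite{W}. Our contribution is the observation that it evaluates every minor of $Y_0$. We have not seen this argument in the literature.
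\medskip

The series for the Jost solution also gives the results of \cite{IK} on the location of resonances. Let $\cN(r,f)$ count, with multiplicity, the zeros of $f$ in the disc $|\la|\le r$.

\begin{theorem}\label{T2}
Under Condition A the function $a$ is entire, and
$$
\cN(r,a)=\frac{2\ga}{\pi}\,r+o(r)\qquad\text{as } r\to\infty .
$$
For every $\delta>0$, all but $o(r)$ of these zeros lie in the sectors $|\arg(\pm\la)|<\delta$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that Condition A holds and $q'\in L^1(\R)$. Then
$$
C_1=\sup_{\la\in\R}\Big|\la^2(a(\la)-1)-\frac i2\la\|q\|_2^2\Big|
$$
is finite, and every resonance satisfies
\begin{equation}\label{forb}
\Big|\la_n^2+\frac i2\la_n\|q\|_2^2\Big|\le C_1e^{-2\ga\Im\la_n}.
\end{equation}
For each $A>0$, the inequality $\Im\la_n\ge -A-\ga^{-1}\log|\Re\la_n|$ holds for only finitely many $n$.
\end{theorem}

\begin{theorem}\label{T4}
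Suppose that Condition A holds, and let $\phi_{\rm sc}=\Im\log a$. Then
\begin{align}
\Tr\big(R(\la)-R_0(\la)\big)&=-i\ga-\lim_{r\to\infty}\sum_{|\la_n|\le r}\frac1{\la-\la_n},&&\la\in\C_+,\label{tr}\\
\phi_{\rm sc}'(\la)&=\ga+\sum_{n\ge1}\frac{\Im\la_n}{|\la-\la_n|^2},&&\la\in\R.\label{phase}
\end{align}
\end{theorem}

\noindent{\bf Remark.} 1) The passage from the reflection data to $a$ in Theorem \ref{T2}, the Phragm\'en--Lindel\"of argument for \eqref{forb}, and the derivation of Theorem \ref{T4} follow \cite{IK}. Lemma \ref{Lsupp} replaces the lemma of Froese \cite{F} used there.

2) In the February 2013 version of \cite{IK}, formula \eqref{phase} is printed with a factor $1/\pi$ and without the term $\ga$. The printed expression is negative everywhere, which is incompatible with $\phi_{\rm sc}(\pm\infty)=0$. We do not treat the formula for $\Tr(f(H)-f(H_0))$ stated there.
\medskip

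The paper is arranged as follows. Section \ref{S2} gives the series for $a$ and estimates it. Section \ref{S3} computes $D$ and completes the proof of Theorem \ref{T1}. Section \ref{S4}, which is not needed for that proof, contains the proofs of Theorems \ref{T2}--\ref{T4}.

\section{The Dirac system}\label{S2}

\subsection{Preliminaries}
Let $\la\in\ol\C_+$ and write $\psi^+=e^{i\la x}(u,v)^{\rm T}$. Then
\begin{equation}\label{ode}
u'=-iqv,\qquad v'=-2i\la v+i\ol q u,
\end{equation}
or, in integral form,
\begin{equation}\label{int}
u(t)=1+i\int_t^\infty q(x)v(x)\,dx,\qquad
v(x)=-i\int_x^\infty \ol q(y)e^{2i\la(y-x)}u(y)\,dy .
\end{equation}
Iteration gives $u=1+\sum_{n\ge1}u_n$, where
\begin{equation}\label{un}
u_n(t,\la)=\int\limits_{t<x_1<y_1<\dots<x_n<y_n}\ \prod_{j=1}^n q(x_j)\ol q(y_j)e^{2i\la(y_j-x_j)}\,dx\,dy .
\end{equation}
The exponentials have modulus at most $1$, so $|u_n|\le\|q\|_1^{2n}/(2n)!$. In particular $u$ and $v$ are bounded. We set $a_n(\la)=u_n(-\infty,\la)$.

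\begin{lemma}\label{L1}
We have $a=1+\sum_{n\ge1}a_n$. The function $a$ is analytic in $\C_+$ and continuous in $\ol\C_+$, and $|a|\ge1$ there.
\end{lemma}

\begin{proof}
Let $x\to-\infty$ in $a=\det\big((u,v)^{\rm T},e^{i\la x}\varphi^-\big)$. Since $v$ is bounded, we get $a=u(-\infty)$. Each $a_n$ is analytic in $\C_+$ and continuous in $\ol\C_+$, and the series converges uniformly. Finally, \eqref{ode} gives
\begin{equation}\label{flux}
\big(|u|^2-|v|^2\big)'=-4\Im\la\,|v|^2\le0 .
\end{equation}
As $|u|^2-|v|^2\to1$ at $+\infty$, it follows that $|u|\ge1$ for all $x$.
\end{proof}

\subsection{Estimates for $a$}

\begin{lemma}\label{L2}
i) We have $a-1\in\cH_+^2$, and $a(\la)\to1$ as $|\la|\to\infty$ in $\ol\C_+$.

ii) If $q'\in L^1(\R)$, then
\begin{equation}\label{aasy}
a(\la)=1+\frac{i\|q\|_2^2}{2\la}+O(|\la|^{-2})\qquad\text{as } |\la|\to\infty,\ \la\in\ol\C_+ .
\end{equation}
\end{lemma}

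\begin{proof}
For $x<z\le\infty$ put
$$
G(x,z,\la)=\int_x^z\ol q(y)e^{2i\la(y-x)}dy,\qquad M(\la)=\sup_{x<z}|G(x,z,\la)|\le\|q\|_1 .
$$
Integrating over the $y_j$ in \eqref{un}, with $x_{n+1}=\infty$, we obtain
$$
a_n(\la)=\int_{x_1<\dots<x_n}\prod_{j=1}^nq(x_j)G(x_j,x_{j+1},\la)\,dx .
$$
Therefore
\begin{equation}\label{est}
|a_n(\la)|\le\frac{(M(\la)\|q\|_1)^{n-1}}{(n-1)!}\,\rho(\la),\qquad
\rho(\la)=\int_\R|q(x)G(x,\infty,\la)|\,dx .
\end{equation}

i) By \eqref{est}, $|a-1|\le e^{\|q\|_1^2}\rho$. The Riemann--Lebesgue lemma and dominated convergence give $\rho(\la)\to0$ as $|\la|\to\infty$ in $\ol\C_+$. By Plancherel's theorem, $\|G(x,\infty,\cdot+i\eta)\|_2\le\sqrt\pi\|q\|_2$ for all $x$ and all $\eta\ge0$. Minkowski's inequality then gives $\|\rho(\cdot+i\eta)\|_2\le\sqrt\pi\|q\|_1\|q\|_2$.

ii) One integration by parts, together with $2\|q\|_\infty\le\|q'\|_1$, gives
\begin{equation}\label{M}
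M(\la)\le\|q'\|_1/|\la| .
\end{equation}
Since $\rho\le M\|q\|_1$, estimate \eqref{est} yields $\sum_{n\ge2}|a_n|=O(|\la|^{-2})$. The remaining term is
$$
a_1(\la)=\int_0^\infty h(s)e^{2i\la s}ds,\qquad h(s)=\int_\R q(x)\ol q(x+s)\,dx .
$$
Here $h(0)=\|q\|_2^2$. Also $h,h',h''\in L^1(\R)$, because $h$ is a convolution of two integrable functions with integrable derivatives. Two integrations by parts give $a_1(\la)=ih(0)/(2\la)+O(|\la|^{-2})$.
\end{proof}

\section{The modified Fredholm determinant}\label{S3}

We use the following classical formula; see \cite[Theorem 9.4]{S}.

\begin{theorem}[Hilbert, Carleman]\label{TH}
Let $K$ be an integral operator in $L^2(\Omega)$ with kernel in $L^2(\Omega\times\Omega)$. Then
\begin{equation}\label{HC}
\det\big[(I+K)e^{-K}\big]=1+\sum_{N\ge1}\frac1{N!}\int_{\Omega^N}\det\big((1-\delta_{jk})K(t_j,t_k)\big)_{j,k=1}^N\,dt .
\end{equation}
\end{theorem}

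We take for $\Omega$ the disjoint union of two copies of $\R$, so that $L^2(\Omega)=L^2(\R;\C^2)$. A change of variable identifies $\Omega$ with an interval and preserves both sides of \eqref{HC}.

\begin{lemma}\label{L3}
The term of order $N$ in the series \eqref{HC} for $K=Y_0(\la)$ is $0$ if $N$ is odd, and is $a_n(\la)$ if $N=2n$.
\end{lemma}

\begin{proof}
Let $\theta(x,y)=1$ for $x<y$, and $\theta(x,y)=0$ otherwise. The free resolvent has the kernel
$$
R_0(s,t)=ie^{i\la|s-t|}\begin{pmatrix}\theta(t,s)&0\\0&\theta(s,t)\end{pmatrix}.
$$
Denote points of the first copy of $\R$ by $y$, and points of the second by $x$. The matrix $V_1$ is off-diagonal, so the kernel of $Y_0$ vanishes when both arguments lie in the same copy. Its other values are
\begin{equation}\label{ker}
\begin{aligned}
Y_0(y,x)&=i\,|q(y)|^{1/2}\,w(x)\,e^{i\la(y-x)}\,\theta(x,y),\\
Y_0(x,y)&=i\,|q(x)|^{1/2}\,\ol w(y)\,e^{i\la(y-x)}\,\theta(x,y).
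\end{aligned}
\end{equation}
Both are bounded in modulus by $|q(x)q(y)|^{1/2}$. Hence the kernel is square integrable, and all the integrals in \eqref{HC} converge absolutely.

At the points $y_1,\dots,y_m,x_1,\dots,x_n$, the matrix in \eqref{HC} has the block form $\left(\begin{smallmatrix}0&P\\Q&0\end{smallmatrix}\right)$, with $P=(Y_0(y_k,x_j))$ and $Q=(Y_0(x_j,y_k))$. Its rank is at most $2\min(m,n)$, so its determinant vanishes unless $m=n$. For $m=n$ the determinant is $(-1)^n\det P\det Q$. Taking the factors in \eqref{ker} out of the rows and columns, we find that it equals
\begin{equation}\label{minor}
\Delta^2\prod_{j=1}^nq(x_j)\ol q(y_j)e^{2i\la(y_j-x_j)},\qquad
\Delta=\det\big(\theta(x_j,y_k)\big)_{j,k=1}^n .
\end{equation}
The minor is symmetric in its $2n$ points. The factor $1/(2n)!$ is therefore cancelled if we list the $y$'s first and integrate only over $x_1<\dots<x_n$, $y_1<\dots<y_n$.

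On this set, the $k$-th column of $(\theta(x_j,y_k))$ consists of $r_k$ ones followed by zeros, where $0\le r_1\le\dots\le r_n\le n$. If $\Delta\ne0$, the columns are nonzero and distinct, which forces $r_k=k$ for all $k$. In that case the matrix is triangular with ones on the diagonal. Thus
\begin{equation}\label{zeroone}
\Delta=\begin{cases}1&\text{if } x_1<y_1\le x_2<y_2\le\dots\le x_n<y_n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
So the integral of \eqref{minor} is the integral \eqref{un} with $t=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{L1} and \ref{L3} give $D=1+\sum a_n=a$ in $\C_+$. By Lemma \ref{L1}, this function is analytic in $\C_+$ and extends continuously and without zeros to $\ol\C_+$. It therefore has a logarithm that is continuous in $\ol\C_+$ and analytic in $\C_+$.

By Lemma \ref{L2}, there is $r$ such that $|a-1|\le1/2$ on the connected set $\{\la\in\ol\C_+:|\la|\ge r\}$. We choose the branch of $\log a$ that is principal on this set. Then $|\log a|\le2|a-1|$ there, and $|\log a|\le C$ on the remaining half-disc. Hence, for all $\eta>0$,
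$$
\|\log a(\cdot+i\eta)\|_2^2\le2rC^2+4\|a(\cdot+i\eta)-1\|_2^2 .
$$
Now \eqref{hardy} follows from Lemma \ref{L2} i). Finally, \eqref{asy} follows from \eqref{aasy} and $\log a=a-1+O(|a-1|^2)$.
\end{proof}

\section{Entire functions and resonances}\label{S4}

Condition A is assumed throughout this section. We need Levinson's theorem and the factorization of functions of Cartwright class (\cite[Ch.~III]{Koo}, \cite[Lecture 17]{L}). Combined with the Paley--Wiener theorem, they read as follows.

\begin{theorem}[Levinson]\label{TL}
Let $f(\la)=\int e^{2i\la s}d\mu(s)$, where $\mu\ne0$ is a finite complex measure whose support has convex hull $[c,d]$. Put $\ell(f)=d-c$. Then
$$
\cN(r,f)=\frac{2\ell(f)}{\pi}\,r+o(r),
$$
and for each $\delta>0$ all but $o(r)$ of these zeros lie in the sectors $|\arg(\pm\la)|<\delta$. If $f(0)\neq0$ and $z_n$ are the zeros of $f$, then, locally uniformly,
$$
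f(\la)=f(0)e^{i(c+d)\la}\lim_{r\to\infty}\prod_{|z_n|\le r}(1-\la/z_n).
$$
\end{theorem}

Write $f^*(\la)=\ol{f(\ol\la)}$. Counting zeros, we see that $\ell(fg)=\ell(f)+\ell(g)$ and $\ell(f^*)=\ell(f)$.

Put $\beta(\la)=v(0,\la)$. By \eqref{int} and \eqref{un}, $\beta=\sum_{n\ge0}\beta_n$, where
\begin{equation}\label{bn}
\beta_n(\la)=-i\int\limits_{0<y_0<x_1<y_1<\dots<x_n<y_n<\ga}\ol q(y_0)e^{2i\la y_0}\prod_{j=1}^nq(x_j)\ol q(y_j)e^{2i\la(y_j-x_j)}\,dx\,dy .
\end{equation}
In \eqref{un} and \eqref{bn} the total exponent is $2i\la s$ with $s=\sum y_j-\sum x_j\in[0,\ga]$. Hence $a$ and $\beta$ have the form considered in Theorem \ref{TL}, with measures supported in $[0,\ga]$. In particular they are entire.

Since $a=u(0,\cdot)$, identity \eqref{flux} gives $|a|^2-|\beta|^2=1$ on $\R$. Therefore
\begin{equation}\label{unit}
aa^*=1+\beta\beta^*\qquad\text{in }\C .
\end{equation}
Reflecting all the variables in \eqref{bn} about $\ga/2$ replaces $s$ by $\ga-s$. Displaying the potential as a second argument, we get
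\begin{equation}\label{refl}
\beta(\la,q)=e^{2i\ga\la}\beta(-\la,q^\sharp),\qquad q^\sharp(x)=q(\ga-x).
\end{equation}

\begin{lemma}\label{Lsupp}
We have $\ell(\beta)=\ga$.
\end{lemma}

\begin{proof}
Let $\eta\ge0$. In \eqref{bn}, apply Plancherel's theorem to the integral over $y_0$ and Minkowski's inequality to the other integrals. This gives
$$
\|\beta_0(\cdot+i\eta)\|_2=\sqrt\pi\,\|e^{-2\eta s}q\|_2,\qquad
\|(\beta-\beta_0)(\cdot+i\eta)\|_2\le\sqrt\pi\,\|e^{-2\eta s}q\|_2\,\big(a(i\eta,|q|)-1\big).
$$
Taking $\eta=0$, we see that the measure of $\beta$ has a density $p\in L^2(0,\ga)$. By Lemma \ref{L2}, $a(i\eta,|q|)\to1$ as $\eta\to\infty$, so
$$
\|e^{-2\eta s}p\|_2=(1+o(1))\|e^{-2\eta s}q\|_2 .
$$
For a nonzero $f\in L^2(0,\ga)$, the quantity $-(2\eta)^{-1}\log\|e^{-2\eta s}f\|_2$ tends to $\min\supp f$. Hence $\min\supp p=\min\supp q=0$. Applying this to $q^\sharp$ and using \eqref{refl}, we get $\max\supp p=\ga$.
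\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The measure of $\beta\beta^*$ is supported in $[-\ga,\ga]$, and $\ell(\beta\beta^*)=2\ga$. So both points $\pm\ga$ belong to its support. This remains true after a unit mass is added at $0$. By \eqref{unit}, $2\ell(a)=\ell(aa^*)=2\ga$, and Theorem \ref{TL} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The constant $C_1$ is finite by \eqref{aasy}. The entire function
$$
F(\la)=e^{-2i\ga\la}\Big(\la^2(a(\la)-1)-\frac i2\la\|q\|_2^2\Big)
$$
is $O(1+|\la|^2)$ in $\C_-$ and is bounded by $C_1$ on $\R$. By the Phragm\'en--Lindel\"of principle, $|F|\le C_1$ in $\C_-$. At $\la=\la_n$ this is \eqref{forb}.

Now let $|\la|\to\infty$ in $\ol\C_+$. Integrating over the $y_j$ in \eqref{bn} gives $|\beta_n|\le M^{n+1}\|q\|_1^n/n!$, so $\beta-\beta_0=O(|\la|^{-2})$ by \eqref{M}. Since $q$ is continuous on $\R$, we have $q(0)=q(\ga)=0$, and
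$$
\beta_0(\la)=\frac1{2\la}\int_0^\ga\ol{q'(y)}\,e^{2i\la y}dy=o(|\la|^{-1}).
$$
Thus $\beta=o(|\la|^{-1})$ in $\ol\C_+$, both for $q$ and for $q^\sharp$. At a resonance, \eqref{unit} and \eqref{refl} give
$$
1=|\beta(\la_n)\beta(\ol\la_n)|=e^{2\ga|\Im\la_n|}\,o(|\la_n|^{-2}).
$$
Hence $|\Im\la_n|-\ga^{-1}\log|\la_n|\to\infty$, which implies the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We have shown that the support of the measure of $a$ has convex hull $[0,\ga]$. The factorization in Theorem \ref{TL} gives
$$
\frac{a'(\la)}{a(\la)}=i\ga+\lim_{r\to\infty}\sum_{|\la_n|\le r}\frac1{\la-\la_n}.
$$
Taking imaginary parts on $\R$, we obtain \eqref{phase}.

For $\la\in\C_+$ the operators $V_2R_0$ and $R_0V_1$ are Hilbert--Schmidt. So $Y_0'=V_2R_0^2V_1$ is of trace class, and its trace is zero because it is off-diagonal. Since $D\ne0$, the operator $I+Y_0$ is invertible. We use the resolvent identity and the formula for the derivative of a modified determinant \cite[Ch.~IV]{GK}:
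$$
R-R_0=-R_0V_1(I+Y_0)^{-1}V_2R_0,\qquad
D'/D=\Tr\big[(I+Y_0)^{-1}Y_0'-Y_0'\big].
$$
By cyclicity of the trace and \eqref{aD}, $\Tr(R-R_0)=-D'/D=-a'/a$. This is \eqref{tr}.
\end{proof}

\end{document}
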